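\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\SM}{(\mathbf S,\mathbf M)}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZP}{\mathbb{ZP}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Isom}{Isom}
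\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quasi-cluster algebras via Lagrangian Grassmannians]{Non-orientable surfaces and quasi-cluster algebras via Lagrangian quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazier-Matte, Chan and Wright matched the quasi-triangulations of an unpunctured non-orientable marked surface with certain symmetric objects in the cluster category of its double cover. They left open the construction of a cluster character. We construct one from Euler characteristics of varieties of Lagrangian submodules, and evaluate it on every symmetric object. It turns their correspondences into bijections with the quasi-cluster variables and quasi-clusters of Dupont and Palesi. We also extend the correspondence from quasi-triangulations to all laminations, which match the strongly reduced components of the varieties of symmetric modules. Finally, we prove that the generic values of the character on these components form a basis of the quasi-cluster algebra.
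\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The cluster algebra of an orientable marked surface \cite{FST} can be recovered from the representation theory of a Jacobian algebra. When there are no punctures this algebra is gentle \cite{ABCP}, and one has the following dictionary.

\begin{center}
\begin{tabular}{c|c|c|c}
\hline
 & \textbf{Topology} & \textbf{Representation theory} & \textbf{Cluster algebra}\\
\hline\hline
(A) & arcs & indecomposable rigid objects & cluster variables\\
(B) & triangulations & cluster tilting objects & clusters\\
(C) & laminations & strongly reduced components & a linear basis\\
\hline
\end{tabular}
\end{center}

The first two columns are matched by Br\"ustle and Zhang \cite{BZ} in rows (A) and (B), and by Gei\ss, Labardini-Fragoso and Schr\"oer \cite{GLS} in row (C); see \cite{GLW} for punctured orientable surfaces. One passes to the last column by the Caldero--Chapoton map, or cluster character \cite{CC,Pal,DWZ}. The basis in row (C) is the bangle basis of \cite{MSW,CLS}.

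For a non-orientable surface $\SM$, Dupont and Palesi \cite{DP} defined the \emph{quasi-cluster algebra} $\A$. Its generators are indexed by arcs and by \emph{quasi-arcs}, the simple 1-sided closed curves. They proved skein relations, and found a basis when $\bS$ is a M\"obius strip. Positive Laurent expansions were obtained by Wilson \cite{Wil}, and matrix formulae and further skein relations by Gilbert, Philbin and Wright \cite{GPW}. We know of no basis theorem for other non-orientable surfaces. (A work on bases is listed in the bibliography of \cite{Wil}, but to our knowledge it has not appeared.)

The representation theory was initiated by Bazier-Matte, Chan and Wright \cite{BCW}. The deck transformation $\sigma$ of the orientable double cover reverses the arrows of the quiver, so the Jacobian algebra $J$ has \emph{symmetric representations} in the sense of \cite{DW,BCI}. The main result \cite[Theorem 1.2]{BCW} matches arcs and quasi-arcs with indecomposable symmetric rigid objects, and quasi-triangulations with symmetric cluster tilting objects. This gives the first two columns of rows (A) and (B). The construction of a character is proposed in \cite[Section 1.3]{BCW} as the next step. In a different direction, Ciliberti \cite{Cil} has used symmetric representations to categorify cluster algebras of types $B$ and $C$.

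\subsection{Our goal}
We complete the dictionary for all unpunctured non-orientable surfaces, by supplying the last column and the last row.

A symmetric object is recorded by a pair $(M,v)$. Here $M$ is a $J$-module with a compatible non-degenerate form, and $v$ counts the summands coming from the initial triangulation. Our character $X(M,v)$ (Definition \ref{def:X}) is a generating function for the Euler characteristics of the varieties
\[
\Lag_e(M)=\{\text{submodules }U\subset M \mid U=U^\perp,\ \underline{\dim}\,U=e\}.
\]

Every symmetric module is an orthogonal sum of modules attached to curves (Theorem \ref{thm:class}). A 2-sided closed curve carries a Jordan block, as in the orientable case, whereas a 1-sided curve $\omega$ carries an arbitrary non-degenerate bilinear form $\beta$. Write $x_\gamma$ for the $\lambda$-length of a curve $\gamma$, and $\Iso_k(\beta)$ for the variety of $k$-dimensional subspaces on which $\beta$ vanishes.

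\begin{theorem}[Theorems \ref{thm:X} and \ref{thm:main}]
The character $X$ takes values in $\A$. It is a product over the curves involved. A curve $\gamma$ with endpoints contributes $x_\gamma$. A primitive 2-sided curve $\gamma$ with a Jordan block of size $n$, and a primitive 1-sided curve $\omega$ with a form $\beta$ of dimension $n$, contribute respectively
\[
\sum_k(-1)^k\binom{n-k}{k}x_\gamma^{\,n-2k}
\qquad\text{and}\qquad
\sum_k\chi(\Iso_k(\beta))\,x_\omega^{\,n-2k}.
\]
The character induces bijections
\begin{align*}
\{\text{indecomposable symmetric rigid objects}\}&\longleftrightarrow\{\text{quasi-cluster variables}\},\\
\{\text{symmetric cluster tilting objects}\}&\longleftrightarrow\{\text{quasi-clusters}\}.
\end{align*}
\end{theorem}

Rigidity is defined in \cite{BCW} case by case, using a list of the indecomposable symmetric objects. That list omits an infinite family (Remark \ref{rem:correction}). We use instead a symmetric version $E^\sigma(M,v)$ of the $E$-invariant of \cite{DWZ}, which is defined by one formula for all objects. A component of a variety of symmetric modules is \emph{strongly reduced} if the generic value of $E^\sigma$ on it equals the codimension of a generic orbit. The next result extends the correspondences of \cite[Theorem 1.2]{BCW}, which appear as the case $E^\sigma=0$. Its proof is independent of that theorem.

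\begin{theorem}[Theorem \ref{thm:lam}]
There is a bijection
\[
\{\text{laminations of }\SM\}\longleftrightarrow\{\text{strongly reduced decorated components}\}.
\]
On the component of a lamination $L$, the generic value of $E^\sigma$ is the number of 2-sided closed curves in $L$, and the generic value of $X$ is $\prod_{\gamma\in L}x_\gamma$. The objects with $E^\sigma=0$ correspond to the laminations made of arcs and quasi-arcs.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:monomials}]
The generic values of $X$ on the strongly reduced decorated components form a basis of $\A$ over the Laurent ring of the boundary variables. The quasi-cluster monomials are linearly independent.
\end{theorem}

\subsection{Future direction}
The exchange relations hold for $X$ because we identify its values with $\lambda$-lengths. We do not prove a multiplication formula in terms of symmetric extensions in the cluster category, in the style of \cite{Pal}. Such a formula could be a route to punctured surfaces, which we do not treat.

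\subsection{Structure of the paper}
Section \ref{sec:surf} recalls $\lambda$-lengths and their expansions, and Section \ref{sec:alg} recalls the Jacobian algebra with its involution. In Section \ref{sec:sym} we describe all symmetric modules by curves. The character is defined and computed in Section \ref{sec:char}. Section \ref{sec:lam} relates laminations to irreducible components. In Section \ref{sec:basis} we prove the basis theorem and assemble the main result.

\subsubsection*{Conventions}
Modules are finite-dimensional over $\C$, and $\chi$ is the topological Euler characteristic. We integrate constructible functions against $\chi$. We use freely Fubini's theorem for this integral, and the fact that a variety with a torus action has the same Euler characteristic as its fixed locus.

\section{Marked surfaces}\label{sec:surf}

In this section, we fix the topological terminology and recall how to expand a $\lambda$-length in a triangulation.

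\subsection{Curves and the quasi-cluster algebra}
Let $\bS$ be a compact connected non-orientable surface with non-empty boundary, and let $\bM\subset\partial\bS$ be a finite set meeting every boundary component. A \emph{curve} is either \emph{open}, with endpoints in $\bM$, or \emph{closed}. Curves are non-contractible and are taken up to homotopy and reversal. Let $\bB$ be the set of boundary arcs. An \emph{arc} is a simple open curve not in $\bB$. A \emph{triangulation} is a maximal set of non-crossing arcs, and a \emph{quasi-triangulation} is a maximal set of non-crossing arcs and quasi-arcs.

The group $\pi=\pi_1(\bS)$ is free. So a non-trivial element has cyclic centraliser and is not conjugate to its inverse. A closed curve is \emph{primitive} if it is not a proper power. A simple closed curve on a surface is primitive unless it bounds a M\"obius strip, and then it is the square of the core \cite{Eps}.

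\begin{definition}
A \emph{lamination} is an isotopy class of finite families of arcs and simple closed curves which are disjoint away from $\bM$. Parallel copies and the empty family are allowed.
\end{definition}

Two homotopic 1-sided curves always meet. Hence a quasi-arc occurs at most once in a lamination, although the boundary of its neighbourhood may be repeated.

The following notions are from \cite{DP}. A \emph{decorated hyperbolic structure} is a complete finite-area hyperbolic metric on $\bS\setminus\bM$ with geodesic boundary, together with a horocycle at each marked point. Let $l$ be the length of the geodesic representing $\gamma$; for open $\gamma$ this is the signed length between the horocycles. The \emph{$\lambda$-length} $x_\gamma$ is
\[
e^{l/2}\ \ (\gamma\text{ open}),\qquad 2\cosh(l/2)\ \ (\gamma\text{ 2-sided}),\qquad 2\sinh(l/2)\ \ (\gamma\text{ 1-sided}).
\]
In particular $x_{\omega^2}=x_\omega^2+2$ for 1-sided $\omega$. For a lamination $L$ put $x_L=\prod_{\gamma\in L}x_\gamma$.

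We fix a triangulation $T$. The functions $x_i$ for $i\in T\sqcup\bB$ identify the space of decorated hyperbolic structures with $\R_{>0}^{T\sqcup\bB}$. Put $\ZP=\Z[x_b^{\pm1}\mid b\in\bB]$. The \emph{quasi-cluster variables} are the $\lambda$-lengths of the arcs and quasi-arcs, and the \emph{quasi-clusters} are the sets of variables given by quasi-triangulations. The \emph{quasi-cluster algebra} $\A$ is the $\ZP$-algebra generated by these variables.

\subsection{Expansion of a curve}
Let $\wti\bS$ be the orientable double cover, with a fixed orientation and deck transformation $\sigma$. Let $\wti T$ and $\wti\bB$ be the preimages of $T$ and $\bB$. Both lifts of $i\in T\sqcup\bB$ carry the variable $x_i$. The orientation directs the boundary of each triangle of $\wti T$, and the two triangles adjacent to an arc direct it in opposite ways.

Let $\gamma\notin T\sqcup\bB$ be a curve. We put it in \emph{normal position}, meaning that a lift to the universal cover crosses no lifted arc twice. It is then cut into \emph{corner segments}, which join two sides of a triangle, and, if $\gamma$ is open, two \emph{terminal segments}, which join a vertex to the opposite side. Lift $\gamma$ to a path in $\wti\bS$, crossing the arcs $\tau_0,\dots,\tau_\ell$ at the points $z_0,\dots,z_\ell$. If $\gamma$ is closed, we take $z_\ell=z_0$ in the 2-sided case and $z_\ell=\sigma z_0$ in the 1-sided case.

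A \emph{state} at $z_j$ is an element of $\{0,1\}$. In each triangle adjacent to $\tau_j$, state $0$ selects the initial vertex of the side $\tau_j$, and state $1$ selects its final vertex. The marked end of a terminal segment selects itself. The \emph{weight} of a segment is the variable of the side joining its two selected vertices, or $0$ if these are the same corner of the triangle. Thus, if the sides are $i,j,k$ in cyclic order, a corner segment with states $(s_i,s_j)$ on $i$ and $j$ has weight
\begin{equation}\label{eq:weights}
(0,0)\mapsto x_i,\qquad(0,1)\mapsto x_k,\qquad(1,1)\mapsto x_j,\qquad(1,0)\mapsto0.
\end{equation}
A terminal segment ending on $j$ has weight $x_i$ in state $0$ and $x_k$ in state $1$.

Let $g_j(s,s')$ be the weight of the segment from $z_{j-1}$ to $z_j$ in the states $s,s'$, divided by $x_{\tau_j}$. This defines a $2\times2$ matrix $g_j$. Put $g=g_1\cdots g_\ell$ and $\iota=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The next lemma is a form of the known expansion formulae \cite{MW,Wil,GPW}. We prove it to fix the conventions.

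\begin{lemma}\label{lem:states}
If $\gamma$ is open, then $x_\gamma\prod_jx_{\tau_j}$ is the sum, over all choices of states, of the product of the weights of all segments. If $\gamma$ is closed, then $\det g=1$, and $x_\gamma$ equals $\tr g$ in the 2-sided case and $\tr(g\iota)$ in the 1-sided case.
\end{lemma}

\begin{proof}
Horocycles in the upper half-plane correspond to non-zero vectors $\pm(a,b)\in\R^2$, the centre being $a/b$. The $\lambda$-length between two horocycles is the absolute value of the determinant of their vectors. Lift the geodesic $\gamma$ to the line from $0$ to $\infty$, and choose $b>0$ for all finite centres.

Let $u_j(s)$ be the vector at the end of $\tau_j$ selected by the state $s$ in the triangle after $z_j$. The triangle before $z_j$ then selects $u_j(1-s)$. The centres of the $u_j(0)$ all lie on the same side of $\gamma$. The ends of the $\tau_j$ bound increasing intervals around $0$, so $u_{j-1}(s)$ is a non-negative combination of $u_j(0)$ and $u_j(1)$. Cramer's rule gives
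\[
u_{j-1}(s)=\sum_{s'}g_j(s,s')\,u_j(s').
\]
If $\gamma$ is open, the vector at $0$ is expanded in $u_0(0),u_0(1)$ in the same way. The vector at $\infty$ has determinants of the same sign with $u_\ell(0)$ and $u_\ell(1)$. This proves the first claim.

If $\gamma$ is closed, its holonomy is $h=\diag(\pm e^{l/2},e^{-l/2})$, with the minus sign in the 1-sided case. It sends $u_0(s)$ to $u_\ell(s)$ in the 2-sided case and to $u_\ell(1-s)$ in the 1-sided case. Hence $x_\gamma=\tr h^{-1}$ equals $\tr g$, respectively $\tr(\iota g)$. Finally $\det g_j=x_{\tau_{j-1}}/x_{\tau_j}$, so $\det g=1$.
\end{proof}

\section{Jacobian algebra, involution, and duality}\label{sec:alg}

In this section, we recall the algebraic setting of \cite{BCW} and remove the signs from it.

\subsection{String and band modules}
Let $Q$ be the quiver with vertex set $\wti T\sqcup\wti\bB$ and an arrow $\alpha:i\to j$ whenever $j$ follows $i$ on the boundary of a triangle. The third side of that triangle is denoted by $o(\alpha)$, and we call $\alpha$ \emph{opposite} to it. A module over the Jacobian algebra $J$ of $\wti T$ is a representation of $Q$ which vanishes at $\wti\bB$, and in which consecutive arrows of a triangle compose to zero.

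A curve on $\wti\bS$ in normal position defines a quiver $C$, whose underlying graph is a path or a cycle. Its vertices are the successive crossings with $\wti T$. Its arrows are the corner segments, directed like the corresponding arrows of $Q$. The natural map $F:C\to Q$ is an \emph{immersion}: two arrows at a vertex have different images. A \emph{local system} is a representation $W$ of $C$ in which all arrows are invertible. It gives a $J$-module $F_*W$ with $(F_*W)_i=\bigoplus_{Fz=i}W_z$.

\begin{proposition}[\cite{BR,ABCP}]\label{prop:BR}
The indecomposable $J$-modules are the following modules $F_*W$.
\begin{enumerate}[(a)]
\item String modules: the curve is open and $W$ has rank one.
\item Band modules: the curve is closed and primitive, and the monodromy of $W$ is a Jordan block $J_n(\lambda)$ with $\lambda\in\C^\times$.
\end{enumerate}
Two of these are isomorphic if and only if the curves agree and, in case (b), the monodromies along a common orientation are conjugate.
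\end{proposition}

\subsection{Symmetric modules}
The involution $\sigma$ sends an arrow $i\to j$ to an arrow $\sigma j\to\sigma i$. It fixes no vertex, arrow or triangle.

\begin{definition}
A \emph{symmetric module} is a $J$-module $M$ with a non-degenerate symmetric bilinear form such that $M_i\perp M_j$ unless $j=\sigma i$, and
\begin{equation}\label{eq:adjoint}
\langle M_\alpha u,w\rangle=\langle u,M_{\sigma\alpha}w\rangle\quad\text{for all arrows }\alpha.
\end{equation}
Symmetric representations of other quivers with such an involution are defined in the same way. A \emph{symmetric object} is a pair $(M,v)$ with $M$ a symmetric module and $v\in\Z_{\ge0}^T$. We write $M$ for $(M,0)$.
\end{definition}

\begin{remark}
The $\varepsilon$-representations of \cite{BCW}, where $\varepsilon=\pm1$, have an $\varepsilon$-symmetric form and a minus sign in \eqref{eq:adjoint}. These notions are equivalent to ours. Since $\sigma$ acts freely, we can choose signs $\eta_i$ and $\eta_\alpha$ with
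\[
\eta_{\sigma i}=\varepsilon\eta_i,\qquad \eta_\alpha\eta_{\sigma\alpha}=-\eta_i\eta_j\quad(\alpha:i\to j).
\]
Multiply the form on $M_i\times M_{\sigma i}$ by $\eta_i$, and $M_\alpha$ by $\eta_\alpha$. This turns $\varepsilon$-representations bijectively into symmetric modules, and it preserves submodules, orthogonals, ranks and isometries. So our results hold for both values of $\varepsilon$.

An $\varepsilon$-object of the cluster category \cite[Definition 6.1]{BCW} is recorded by its $\varepsilon$-representation and by the multiplicities $v_i$ of its initial summands $i\oplus\sigma i$. We need nothing else about the cluster category.
\end{remark}

The \emph{dual} of a module $N$ is given by $(\nabla N)_i=N_{\sigma i}^*$ and $(\nabla N)_\alpha=N_{\sigma\alpha}^*$. The evaluation pairing makes $H(N)=N\oplus\nabla N$ a symmetric module, called \emph{hyperbolic}. We write $\perp$ for the orthogonal sum.

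\begin{proposition}[\cite{DW,BCI}]\label{prop:DW}
Symmetric modules which are isomorphic as modules are isometric. A symmetric module which is indecomposable for $\perp$ is either indecomposable as a module, or isometric to $H(N)$ with $N$ indecomposable.
\end{proposition}

\section{Symmetric modules vs curves}\label{sec:sym}

Let $\gamma\notin T\sqcup\bB$ be an open or primitive closed curve on $\bS$, and let $\Gamma_\gamma$ be the quiver of its full preimage in $\wti\bS$. If $\gamma$ is open or 2-sided, then $\Gamma_\gamma=C\sqcup\sigma C$. If $\gamma$ is 1-sided, then $\Gamma_\gamma$ is one cycle, on which $\sigma$ acts by a half-turn that reverses the arrows. The map $F:\Gamma_\gamma\to Q$ commutes with $\sigma$. Hence a symmetric local system $W$ on $\Gamma_\gamma$ gives a symmetric module $F_*W$.

For open $\gamma$, rank one gives the module $M(\gamma)$. For 2-sided $\gamma$, a monodromy $\varphi$ on $C$ gives the module $M(\gamma,\varphi)$. Both are hyperbolic.

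Now let $\gamma=\omega$ be 1-sided, and put $V=W_{z_0}$. Let $P:V\to W_{\sigma z_0}$ and $P':W_{\sigma z_0}\to V$ be the transports along the two halves of the cycle. Then
\[
\beta(u,u')=\langle Pu,u'\rangle
\]
is a non-degenerate bilinear form on $V$, which need not be symmetric. It determines $W$, and every non-degenerate form occurs. Indeed, put $V$ at $z_0,\dots,z_{\ell-1}$ with identity maps between them, and put $V^*$ at the other vertices. Let the transport from $z_{\ell-1}$ to $z_\ell$ be $u\mapsto\beta(u,-)$. The remaining arrows are then determined by \eqref{eq:adjoint}. We write $M(\omega,\beta)=F_*W$.

By \eqref{eq:adjoint} we have $\langle Pu,P'w\rangle=\langle u,w\rangle$. So the monodromy $\varphi=P'P$ satisfies
\begin{equation}\label{eq:cosquare}
\beta(u,\varphi u')=\beta(u',u).
\end{equation}

\begin{example}\label{eg:beta}
On $V=\C[y]/(y^n)$ define
\[
\beta_n(a,b)=\text{the coefficient of }y^{n-1}\text{ in }(1+y)\,a(y)\,b(-y).
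\]
By \eqref{eq:cosquare}, the monodromy is multiplication by $(-1)^{n-1}(1+y)/(1-y)$. This is a single Jordan block with eigenvalue $(-1)^{n-1}$. These forms are classical; compare \cite{HS}. We write $M(\omega)=M(\omega,\beta_1)$.
\end{example}

\begin{theorem}\label{thm:class}
The symmetric modules which are indecomposable as modules are the $M(\omega,\beta_n)$, for $\omega$ primitive 1-sided and $n\ge1$. Every symmetric module is an orthogonal sum of modules $M(\gamma)$, $M(\gamma,J_n(\lambda))$ and $M(\omega,\beta)$ in which the 1-sided curves $\omega$ are pairwise distinct.
\end{theorem}

\begin{proof}
A primitive closed curve on $\wti\bS$ is either a lift of a primitive 2-sided curve, or the full preimage of a primitive 1-sided curve. In particular $M(\omega,\beta_n)$ is a band module.

Conversely, let $M$ be symmetric and indecomposable as a module. Then $M\cong\nabla M$, so $\sigma$ preserves the curve of $M$. This curve is not open, since an involution of a path fixes a vertex or an edge. It is not a lift of a primitive 2-sided $\gamma$ either, since otherwise a 1-sided element of $\pi$ would conjugate $\gamma$ to $\gamma^{\pm1}$. So $M$ is a band module on some $\Gamma_\omega$, with monodromy $J_n(\lambda)$. Duality replaces the monodromy by its inverse transpose, so $\lambda=\pm1$. If $\lambda=(-1)^{n-1}$, then $M$ is isometric to $M(\omega,\beta_n)$ by Proposition \ref{prop:DW}.

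Suppose that $\lambda=(-1)^n$. Repeat the construction of $W$ from $\beta_n$ with a skew-symmetric pairing between $V$ and $V^*$. This changes the sign in \eqref{eq:cosquare}, so $M$ also has a non-degenerate skew-symmetric form satisfying \eqref{eq:adjoint}. Write this form as $\langle\theta-,-\rangle$. Then $\theta$ is an automorphism of $M$ whose adjoint is $-\theta$. As $M$ is indecomposable, $\theta$ has a single eigenvalue, and it is non-zero. The adjoint has the same eigenvalue, which is a contradiction.

For the second claim, apply Proposition \ref{prop:DW}. If $N$ is indecomposable, then $H(N)$ is of the form $M(\gamma)$ or $M(\gamma,J_n(\lambda))$, unless $N=F_*W$ with $W$ on some $\Gamma_\omega$. In that case $H(N)=F_*H(W)$ is of the form $M(\omega,\beta)$. Finally $M(\omega,\beta)\perp M(\omega,\beta')=M(\omega,\beta\perp\beta')$.
\end{proof}

\begin{remark}\label{rem:correction}
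In the November 2022 version of \cite{BCW}, Lemma 5.14(c) and Theorem 5.15 assert that only $n\le2$ occurs. This bound has to be removed. For the Kronecker quiver with $\sigma$ exchanging the arrows, let the arrows act from $\C^3$ to its dual by
\[
B=\begin{pmatrix}0&-1&1\\1&-1&0\\1&0&0\end{pmatrix}\quad\text{and}\quad-\varepsilon B^{\top};
\qquad\text{here}\quad B^{-1}B^\top=\begin{pmatrix}1&0&0\\2&1&0\\2&2&1\end{pmatrix}.
\]
This is an $\varepsilon$-representation with $n=3$, and it is indecomposable as a module.
\end{remark}

\section{The Lagrangian character}\label{sec:char}

\subsection{Definition of the character}
Let $M$ be a symmetric module with dimension vector $d$. Then $d_i=d_{\sigma i}$, so we may also index $d$ by $T$. If $\Lag_e(M)$ is non-empty, then $e_{\sigma i}=d_i-e_i$. It follows that the integer
\[
m_\alpha(e)=d_i-e_i+e_j-\rk M_\alpha\qquad(\alpha:i\to j)
\]
satisfies $m_{\sigma\alpha}(e)=m_\alpha(e)$.

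\begin{definition}\label{def:X}
The \emph{Lagrangian character} of a symmetric object is
\[
X(M,v)=\prod_{i\in T}x_i^{v_i-d_i}\ \sum_e\chi\big(\Lag_e(M)\big)\prod_{\alpha\in Q_1/\sigma}x_{o(\alpha)}^{\,m_\alpha(e)}.
\]
\end{definition}

\begin{lemma}\label{lem:hyp}
We have $X(M\perp H(N))=X(M)\,X(H(N))$.
\end{lemma}

\begin{proof}
Let $\C^\times$ act on $N\oplus M\oplus\nabla N$ with weights $1,0,-1$. It acts by isometric automorphisms. A fixed Lagrangian submodule is the sum of a submodule of $N$, its annihilator in $\nabla N$, and a Lagrangian submodule of $M$. The exponents in Definition \ref{def:X} are additive. Comparing with the case $M=0$ proves the claim.
\end{proof}

The proof also expresses $X(H(N))$ through the ordinary quiver Grassmannians of $N$, as in the Caldero--Chapoton formula.

\subsection{Unfolding the curves}
The next lemma adapts the method of iterated gradings of \cite{CI,Hau} to modules with a form.

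\begin{lemma}\label{lem:unfold}
Let $\Gamma$ be a finite disjoint union of quivers $\Gamma_\gamma$ in which the 1-sided curves are pairwise distinct. For every symmetric representation $W$ of $\Gamma$,
\[
\chi\big(\Lag_e(F_*W)\big)=\sum_{F_*e'=e}\chi\big(\Lag_{e'}(W)\big).
\]
\end{lemma}

\begin{proof}
Consider $\sigma$-equivariant factorisations $\Gamma\xrightarrow{q}\Gamma'\to Q$ of $F$ with $q$ surjective, starting from $\Gamma'=F(\Gamma)$. Each such $q$ is an immersion, and $\sigma$ acts freely on $\Gamma'$. For a function $w$ on vertices and an arrow $a:z\to z'$, put $\delta w(a)=w(z')-w(z)$. Call $w:\Gamma_0\to\mathbb Q$ \emph{admissible} if $w\circ\sigma=-w$ and $\delta w(a)$ depends only on $q(a)$.

Let $w$ be admissible, and rescale it to be integral. Let $t\in\C^\times$ act on $W_z$ by $t^{w(z)}$. This preserves the form and conjugates each arrow of $q_*W$ to a multiple of itself. So $\C^\times$ acts on the Lagrangian subrepresentations of $q_*W$, and the fixed points are those graded by $w$. These are the Lagrangian subrepresentations of $q'_*W$, where $q'$ is the finer quotient
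\[
z\mapsto(q(z),w(z)),\qquad (a:z\to z')\mapsto(q(a),w(z)).
\]
If $w$ does not factor through $q$, the new quotient has more vertices. After finitely many steps we may therefore assume that \emph{every admissible function factors through $q$}. It remains to show that $q$ is then an isomorphism.

First consider a part $C\sqcup\sigma C$ of $\Gamma$ coming from an open or 2-sided curve. The function equal to $1$ on $C$, to $-1$ on $\sigma C$ and to $0$ elsewhere is admissible. So $C'=q(C)$ is a connected component of $\Gamma'$ with preimage $C$. Suppose that a function $c$ on the arrows of $C'$ pulls back to $\delta w$ on $C$. Extend $w$ by $-w\circ\sigma$ on $\sigma C$ and by zero elsewhere. The result is admissible, so $c$ is a coboundary. Thus $H^1(C',\mathbb Q)\to H^1(C,\mathbb Q)$ is injective.

If $C$ is a path, then $C'$ is a tree, and an immersion of a path in a tree is injective. If $C$ is a cycle, then $C'$ has no leaves and has first Betti number at most one. So $C'$ is a cycle and $C\to C'$ is a covering. Its degree is one because the curve is primitive.

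Now let $C'$ be one of the remaining components of $\Gamma'$. Its preimage is a union of cycles $\Gamma_\omega$ with $\omega$ 1-sided, so $C'$ is $\sigma$-stable. Let $c$ be any $\sigma$-invariant rational function on its arrows. On $\Gamma_\omega$ the arrows $a$ and $\sigma a$ point in opposite directions around the cycle. Hence the pullback of $c$ has signed sum zero, and equals $\delta w$ for some $w$. The function $w+w\circ\sigma$ is constant on $\Gamma_\omega$, and we make it zero by adding a constant to $w$. Doing this on each cycle over $C'$, and extending by zero, gives an admissible function. Therefore $c=\delta w'$ for a function $w'$ on $C'$ with $w'\circ\sigma=-w'$.

Comparing dimensions gives $|C'_1|/2\le|C'_0|/2$. Since $C'$ has no leaves, it is a cycle. Each $\omega$ over $C'$ is homotopic to the composite
\[
\Gamma_\omega/\sigma\longrightarrow C'/\sigma\longrightarrow Q/\sigma\longrightarrow\bS,
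\]
where the last map draws the quiver on the surface. The first map is a covering of circles, and it has degree one because $\omega$ is primitive. So $C'$ determines $\omega$. As the 1-sided curves are distinct, $q$ is an isomorphism over $C'$.
\end{proof}

\subsection{Transfer matrices on Grassmannians}
Let $\Gr(V)$ be the variety of all subspaces of $V$. For a $2\times2$ matrix $h$ with indices in $\{0,1\}$ and for $U,U'\in\Gr(V)$, put
\[
K_h(U,U')=h_{00}^{\dim V/(U+U')}\;h_{01}^{\dim U'/(U\cap U')}\;h_{10}^{\dim U/(U\cap U')}\;h_{11}^{\dim U\cap U'},
\]
with $0^0=1$. The following identity is an Euler characteristic form of the convolution construction of Schur algebras \cite{BLM}.

\begin{lemma}\label{lem:conv}
We have $\int_{U'}K_h(U,U')K_{h'}(U',U'')\,d\chi=K_{hh'}(U,U'')$.
\end{lemma}

\begin{proof}
Choose a basis of $V$ in which $U$ and $U''$ are coordinate subspaces. The integrand is invariant under the diagonal torus, so the integral is a sum over the coordinate subspaces $U'$. This sum is a product over the basis vectors. A basis vector contributes $\sum_{s'}h_{ss'}h'_{s's''}$, where $s,s''\in\{0,1\}$ record whether it lies in $U$ and in $U''$.
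\end{proof}

For $n\ge0$ and for a non-degenerate form $\beta$ of dimension $n$, put
\[
S_n(t)=\sum_{0\le k\le n/2}(-1)^k\binom{n-k}{k}t^{n-2k},\qquad
I_\beta(t)=\sum_{0\le k\le n/2}\chi(\Iso_k(\beta))\,t^{n-2k}.
\]
The Chebyshev polynomial $S_n$ satisfies $S_n(y+y^{-1})=y^n+y^{n-2}+\dots+y^{-n}$.

\begin{theorem}\label{thm:X}
Decompose a symmetric module $M$ as in Theorem \ref{thm:class}. Then $X(M,v)$ is the product of $\prod_{i\in T}x_i^{v_i}$ and the characters of the summands, which are
\[
X(M(\gamma))=x_\gamma,\qquad X(M(\gamma,J_n(\lambda)))=S_n(x_\gamma),\qquad X(M(\omega,\beta))=I_\beta(x_\omega).
\]
Moreover $I_{\beta_n}(t)=\sum_{0\le k\le n/2}\binom{n-k}{k}t^{n-2k}$. In particular $X(M(\omega))=x_\omega$.
\end{theorem}

\begin{proof}
Write $M=F_*W$. By Lemma \ref{lem:unfold} we may integrate over the Lagrangian subrepresentations of $W$. These form a product over the curves, and the exponents are additive. This proves the product formula, so we now consider a single curve, with $W$ of rank $n$.

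The exponents $m_\alpha$ are sums of contributions of segments. Take a corner segment $i\to j$ with third side $k$, and let the subspaces at its ends have dimensions $e\le e'$. The three arrows of the triangle contribute
\begin{equation}\label{eq:local}
x_i^{\,n-e'}\,x_k^{\,e'-e}\,x_j^{\,e}.
\end{equation}
A terminal segment ending on $j$, with a subspace of dimension $e$, contributes $x_i^{n-e}x_k^{e}$. A segment and its image under $\sigma$ contribute equally, and Definition \ref{def:X} counts one of the two. For $n=1$ these are the weights of Section \ref{sec:surf}, and the states of non-zero weight are exactly the subrepresentations. So Lemma \ref{lem:states} gives $X(M(\gamma))=x_\gamma$ for open $\gamma$.

Let the curve be closed. Identify $W_{z_0},\dots,W_{z_\ell}$ with $V=W_{z_0}$ by transport. Define an automorphism $\psi$ of $\Gr(V)$ and a matrix $a$ by
\begin{align*}
\psi U&=\varphi^{-1}U, & a&=1 &&\text{in the 2-sided case, with monodromy }\varphi,\\
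\psi U&=\{u\mid\beta(u,U)=0\}, & a&=\iota &&\text{in the 1-sided case.}
\end{align*}
A Lagrangian subrepresentation of $W$ is a sequence $U_0,\dots,U_\ell$ in $\Gr(V)$ with $U_\ell=\psi U_0$ and with the inclusions prescribed by the arrows. By \eqref{eq:weights} and \eqref{eq:local}, the product $\prod_jK_{g_j}(U_{j-1},U_j)$ is the corresponding monomial of $X$ when the inclusions hold, and it is zero otherwise. Lemma \ref{lem:conv} shows that the character is $\Psi(ga)$, where
\[
\Psi(h)=\int_UK_{ha}(U,\psi U)\,d\chi.
\]
In both cases $K_h(U,U')=K_{aha}(\psi U,\psi U')$. Hence
\begin{align*}
\Psi(hh')&=\iint K_h(U,U')\,K_{h'a}(U',\psi U)\\
&=\iint K_{h'a}(U',\psi U)\,K_{aha}(\psi U,\psi U')=\Psi(h'h).
\end{align*}
So the polynomial $\Psi$ is invariant under conjugation, and it depends only on the trace and the determinant. By Lemma \ref{lem:states}, the trace of $ga$ is the $\lambda$-length of the curve and its determinant is $\det a$. It remains to evaluate $\Psi$ on convenient matrices.

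In the 2-sided case take $h=\diag(y,y^{-1})$. Only $\varphi$-stable subspaces contribute, and a Jordan block has one in each dimension. Thus $\Psi(h)=S_n(y+y^{-1})$.

In the 1-sided case take $h=\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$, so that $h\iota=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The integrand is $t^{n-2\dim U}$ if $U\subset\psi U$, and zero otherwise. Thus $\Psi(h)=I_\beta(t)$.

Finally, consider $\beta_n$. Its symmetric and skew-symmetric parts are, in some order, the coefficients of $y^{n-1}$ and of $y^{n-2}$ in $a(y)b(-y)$. A subspace is isotropic for $\beta_n$ if and only if it is isotropic for both parts. So rescaling $y$ acts on $\Iso_k(\beta_n)$. The fixed points are spanned by $k$ monomials such that no two exponents, equal or not, add up to $n-1$ or $n-2$. List the exponents as $n-1,0,n-2,1,\dots$. The condition excludes the last entry and all pairs of neighbours, which leaves $\binom{n-k}{k}$ choices.
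\end{proof}

\begin{example}
Take the M\"obius strip with two marked points and boundary arcs $b,c$. Triangulate it by a loop $1$ through the crosscap and the arc $2$ joining the marked points. For the quasi-arc $\omega$, the module $M(\omega)$ is one-dimensional at each vertex of the square formed by $1\to2\to1'$ and $1\to2'\to1'$. It has six submodules. Two are Lagrangian, with supports $\{2,1'\}$ and $\{2',1'\}$. Hence
\[
X(M(\omega))=\frac{x_1x_b+x_1x_c}{x_1x_2}=\frac{x_b+x_c}{x_2}.
\]
\end{example}

\begin{example}\label{eg:double}
Let $N$ be a band module of rank one on $\Gamma_\omega$. Then $H(N)=M(\omega,\beta)$, where $\beta$ is a form on a plane spanned by two isotropic lines. The torus acting on these lines with opposite weights has two fixed points in $\Iso_1(\beta)$. So
\[
X(H(N))=x_\omega^2+2=x_{\omega^2}.
\]
In particular $X(M(\omega)\perp M(\omega))=x_\omega^2+2$, and $X$ is not multiplicative on this sum. This reflects the topology: resolving the crossing of two copies of a quasi-arc can produce the boundary of its M\"obius neighbourhood.
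\end{example}

\section{Irreducible components vs laminations}\label{sec:lam}

In this section, we establish the first two columns of row (C). As in the orientable case \cite{GLS}, we decompose the module variety triangle by triangle.

\subsection{The symmetric $E$-invariant}
Fix a $\sigma$-invariant dimension vector $d$, and a graded space of dimension $d$ with a symmetric form pairing the pieces at $i$ and $\sigma i$ perfectly. Let $R_d$ be the variety of symmetric module structures on it. The group $G_d\cong\prod_{i\in T}\GL_{d_i}$ of graded isometries acts on $R_d$, and its orbits are the isometry classes. Denote the stabiliser of $M$ by $\Isom(M)$.

\begin{definition}
For a symmetric object $(M,v)$, put
\[
E^\sigma(M,v)=\dim\Isom(M)+\frac12\sum_{i\in\wti T}d_i\,\mathsf g_i,\qquad
\mathsf g_i=v_i-d_i+\sum_{o(\alpha)=i}\dim\ker M_\alpha.
\]
We call $(M,v)$ \emph{rigid} if $E^\sigma(M,v)=0$. A \emph{decorated component} is a pair $(Z,v)$ with $Z$ an irreducible component of some $R_d$. It is \emph{strongly reduced} if $E^\sigma(M,v)=\dim Z-\dim G_dM$ for generic $M\in Z$.
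\end{definition}

Here $\mathsf g$ is the $g$-vector of \cite{DWZ}, where the $E$-invariant is $\dim\End(M)+\sum_id_i\mathsf g_i$.

Let $\Delta$ be a triangle of $\wti T$, with sides $k\in\Z/3$ in cyclic order. Let $r_k$ be the rank of the arrow opposite to $k$, and put $s_k=d_k-r_{k+1}-r_{k+2}$. The restriction $M_\Delta$ of $M$ to this 3-cycle is a direct sum, over $k$, of $s_k$ simple modules at $k$ and $r_k$ two-dimensional modules on the arrow opposite to $k$. These numbers agree for $\Delta$ and $\sigma\Delta$.

Let $R_{d,r}\subset R_d$ be the \emph{stratum} on which all arrows have prescribed ranks; we only consider non-empty strata. Put
\[
c(d,r,v)=\sum_{i\in T}v_id_i+\sum_\Delta\sum_{k\in\Z/3}s_k(s_{k+1}+r_k)\ \ge0,
\]
where $\Delta$ runs over one lift of each triangle of $T$.

\begin{lemma}\label{lem:E}
Each stratum is smooth and irreducible, and for $M\in R_{d,r}$ we have
\[
E^\sigma(M,v)=\big(\dim R_{d,r}-\dim G_dM\big)+c(d,r,v).
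\]
If $c(d,r,v)=0$, then $R_{d,r}$ is open in $R_d$.
\end{lemma}

\begin{proof}
A symmetric module is given freely by its restrictions to one lift $\Delta$ of each triangle. So $R_{d,r}$ is the product of the orbits of the $M_\Delta$ under the groups $\prod_{k}\GL_{d_k}$. In particular it is smooth and irreducible. Counting maps between the six indecomposable modules of the 3-cycle gives $\dim\End(M_\Delta)=n_\Delta+\sum_ks_k^2$, where
\[
n_\Delta=\sum_k\big(r_k^2+r_kr_{k+1}+s_k(r_{k+1}+r_{k+2})\big).
\]
Since $\sum_kd_k^2=2n_\Delta+\sum_ks_k^2$, the orbit of $M_\Delta$ has dimension $n_\Delta$.

The kernel of the arrow opposite to $k$ has dimension $s_{k+1}+r_{k+2}$. Expanding gives
\[
\sum_kd_k(s_{k+1}+r_{k+2})=n_\Delta+\sum_ks_k(s_{k+1}+r_k),
\]
and the right-hand side is the same for $\sigma\Delta$. Summing over triangles, we get
\[
\tfrac12\textstyle\sum_id_i\mathsf g_i=\dim R_{d,r}-\dim G_d+c(d,r,v).
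\]
This proves the formula.

Suppose that $c(d,r,v)=0$. In each triangle, either all $s_k$ vanish, or exactly one $s_k$ is non-zero and $r_k=0$. The total rank $\sum_kr_k$ then equals $\frac12\sum_kd_k$, respectively $d_{k+1}+d_{k+2}$. Both numbers bound the total rank in that triangle for every point of $R_d$. So $R_{d,r}$ is the locus where each rank is at least the prescribed one, and this locus is open.
\end{proof}

\subsection{The modules of a lamination}
Let $L$ be a lamination, and let $v_i$ be the multiplicity of $i\in T$ in $L$. Put the other curves in normal position, keeping them disjoint, and let $\wti L$ be their preimage in $\wti\bS$. Let $d_i$ be the number of points of $\wti L$ on the arc $i$. In a triangle, let $r_k$ count the segments at the corner opposite to $k$. Then $s_k$ counts the terminal segments ending on $k$.

\begin{lemma}\label{lem:normal}
This gives a bijection between laminations and triples $(d,r,v)$ with $c(d,r,v)=0$.
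\end{lemma}

\begin{proof}
The numbers of segments depend only on the homotopy classes of the curves. A terminal segment ending on $k$ must cross any terminal segment ending on another side, and any segment at the corner opposite to $k$. A copy of $i\in T$ must cross any curve that crosses $i$. No other crossing is forced. So the segments can be drawn disjointly if and only if $c(d,r,v)=0$. In that case the drawing in each triangle of $T$ is unique up to isotopy, and there is one way to glue the drawings without crossings. The resulting curves are in normal position, so they form a lamination with the given triple.
\end{proof}

Let $p=p(L)$ be the number of 2-sided closed curves in $L$, with multiplicity. Mark one segment on each such curve $\kappa$, and choose $\lambda=(\lambda_\kappa)\in(\C^\times)^p$. Define $M(L,\lambda)\in R_{d,r}$ as follows. Its basis is the set of crossings of $\wti L$ with $\wti T$, and the form pairs $z$ with $\sigma z$. Each corner segment acts by $1$ in the direction of its arrow, except that both lifts of the marked segment of $\kappa$ act by $\lambda_\kappa$. If $p=0$, we write $M(L)$.

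\begin{lemma}\label{lem:dense}
The map $\mu:G_d\times(\C^\times)^p\to R_{d,r}$, $(h,\lambda)\mapsto hM(L,\lambda)$, is dominant. A generic orbit has codimension $p$ in $R_{d,r}$.
\end{lemma}

\begin{proof}
Choose $\lambda$ so that the $2p$ numbers $\lambda_\kappa^{\pm1}$ are distinct, and put $M=M(L,\lambda)$. We show that the differential of $\mu$ at $(1,\lambda)$ is surjective.

Forget the form for the moment. Let $\wti R$ be the variety of all $J$-module structures with the ranks of $M$. It is a product of orbits, one for each triangle of $\wti T$. Let $\mathcal N$ be the quotient of $T_M\wti R$ by the tangent space to the isomorphism class of $M$.

For basis vectors $y,z$ on the same side of a triangle $\Delta$, let $E_{yz}$ be the matrix unit sending $z$ to $y$. Let $[\Delta;y,z]\in\mathcal N$ be the class of the tangent vector which is $[E_{yz},M_\Delta]$ on the arrows of $\Delta$ and zero on all others. These classes span $\mathcal N$, and they satisfy three relations.
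\begin{enumerate}[(i)]
\item We have $[\Delta;y,z]=-[\Delta';y,z]$, where $\Delta'$ is the other triangle containing $y$ and $z$.
\item Suppose that the segments of $\Delta$ at $y$ and $z$ cut the same corner. Let $y',z'$ be their other ends, and let the transports to these ends be the scalars $a,b$. Then $E_{yz}+(a/b)E_{y'z'}$ is an endomorphism of $M_\Delta$. So $[\Delta;y,z]=-(a/b)[\Delta;y',z']$.
\item Suppose that $y$ precedes $z$ on the directed side of $\Delta$, and that (ii) does not apply. Then $[\Delta;y,z]=0$.
\end{enumerate}
To see (iii), note the order of the segments along the side. First come those of the incoming arrow, then the terminal segments, and then those of the outgoing arrow. So the outgoing arrow kills $y$, and $z$ does not occur in the image of the incoming arrow. Hence $E_{yz}$ is an endomorphism of $M_\Delta$.

\smallskip
\textbf{Claim.} If $y\ne z$, then $[\Delta;y,z]=0$.

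\textit{Proof of Claim.} By (i) we may assume that $y$ precedes $z$. If (ii) applies, then $y'$ precedes $z'$ in the next triangle, so we can continue. If we ever reach case (iii), the class is zero.

Otherwise the curves through $y$ and $z$ are closed, and suitable lifts to the universal cover cross the same infinite sequence of arcs. The stabiliser of this sequence in $\pi_1(\wti\bS)$ is infinite cyclic. Simple closed curves on $\wti\bS$ are primitive, so its generator preserves both lifts. Thus the two curves are homotopic and close up at the same time. They are different components of $\wti L$, since a deck transformation taking one lift to the other would lie in the stabiliser.

Going round once multiplies $[\Delta;y,z]$ by the ratio of the two monodromies, so it suffices to see that these differ. The preimage of a quasi-arc has monodromy $1$, and different quasi-arcs have non-homotopic preimages. The two lifts of an oriented 2-sided curve $\kappa$ have monodromies $\lambda_\kappa$ and $\lambda_\kappa^{-1}$, because $\sigma$ reverses arrows. If these lifts are homotopic, the homotopy respects their orientations, as $\kappa$ is not conjugate to its inverse. In every case the monodromies differ by our choice of $\lambda$. $\blacksquare$

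\smallskip
For a corner segment $a$, let $u_a\in\mathcal N$ be the class of the infinitesimal rescaling of its coefficient. For a terminal segment put $u_a=0$. Each $[\Delta;y,y]$ is some $\pm u_a$, so the $u_a$ span $\mathcal N$. Orient a component of $\wti L$, and give each corner segment the sign $+$ or $-$ according as its arrow agrees with the orientation or not. By (i), the signed class $\pm u_a$ is constant along the component. So $u_a=0$ on open components, and $u_{\sigma a}=-u_a$ on the preimage of a quasi-arc.

Now consider the linear involution $\theta:(M_\alpha)\mapsto(M_{\sigma\alpha}^*)$, where $*$ denotes the adjoint for the form. It fixes $R_{d,r}$ pointwise and acts on $\mathcal N$ by $u_a\mapsto u_{\sigma a}$. Hence $\mathcal N^\theta$ is spanned by the classes $u_a+u_{\sigma a}$ of the marked segments. These are the classes of $\lambda_\kappa\,\partial M/\partial\lambda_\kappa$. A tangent vector to $R_{d,r}$ at $M$ therefore has the form
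\[
\sum_\kappa c_\kappa\,\partial M/\partial\lambda_\kappa+[\xi,M]
\]
for a graded endomorphism $\xi$. Averaging with its image under $\theta$ replaces $\xi$ by $(\xi-\xi^*)/2$, which lies in the Lie algebra of $G_d$. So the differential of $\mu$ is surjective, and $\mu$ is dominant.

By Proposition \ref{prop:BR} and the Krull--Schmidt theorem, an orbit contains $M(L,\lambda)$ for only finitely many $\lambda$. Hence a generic orbit has codimension $p$.
\end{proof}

\begin{theorem}\label{thm:lam}
\leavevmode
\begin{enumerate}[(a)]
\item The map $L\mapsto Z_L=(\overline{R_{d,r}},v)$ is a bijection from laminations to strongly reduced decorated components.
\item On $Z_L$, the generic value of $E^\sigma$ is $p(L)$ and the generic value of $X$ is $x_L$.
\item We always have $E^\sigma\ge0$. The map $L\mapsto(M(L),v)$ is a bijection from laminations made of arcs and quasi-arcs to isometry classes of rigid symmetric objects.
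\end{enumerate}
\end{theorem}

\begin{proof}
(a) There are finitely many strata in $R_d$, all irreducible, so each component is the closure of one of them. By Lemma \ref{lem:E}, a decorated component is strongly reduced exactly when $c(d,r,v)=0$, and every such triple gives a component. Now apply Lemma \ref{lem:normal}.

(b) The first claim follows from Lemmas \ref{lem:E} and \ref{lem:dense}. For the second, it suffices to evaluate $X$ on $(M(L,\lambda),v)$. The module is the orthogonal sum of one summand for each curve of $L$ not in $T$. A curve bounding a M\"obius strip gives a hyperbolic summand. This splits off by Lemma \ref{lem:hyp}, and it contributes its $\lambda$-length by Example \ref{eg:double}. The other closed curves are primitive and the quasi-arcs are distinct, so Theorem \ref{thm:X} applies to what remains.

(c) By Lemma \ref{lem:E}, we have $E^\sigma(M,v)\ge0$. Equality holds if and only if $c(d,r,v)=0$ and the orbit of $M$ is dense in its stratum. By Lemma \ref{lem:dense}, the stratum of $L$ has a dense orbit exactly when $p(L)=0$, and it is then the orbit of $M(L)$.
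\end{proof}

\section{Categorifying the quasi-cluster algebra}\label{sec:basis}

In this section, we show that the $x_L$ form a basis of $\A$, and then collect our results.

\subsection{Traces and determinants}
Let $\widehat\bM$ be the preimage of $\bM$ in the universal cover. Let $Y$ be the space of pairs $(\rho,u)$ of the following kind. The map $\rho:\pi\to\GL_2(\R)$ is a homomorphism with determinant $1$ on 2-sided elements and $-1$ on 1-sided elements. The map $u:\widehat\bM\to\R^2$ is $\rho$-equivariant.

The group $\pi$ is free and acts freely on $\widehat\bM$. So $Y$ is a product of cosets of $\mathrm{SL}_2(\R)$ and copies of $\R^2$. In particular, a polynomial function vanishing on a non-empty open subset of $Y$ is zero.

For closed $\gamma$ put $f_\gamma=\tr\rho(\gamma)$. For open $\gamma$ with a lift from $m$ to $m'$, put $f_\gamma=\det(u(m),u(m'))$. The choices of orientation and lift affect only the sign.

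\begin{lemma}\label{lem:model}
There is an injective homomorphism from the ring generated by all the $x_\gamma$ to the ring of polynomial functions on $Y$ which sends each $x_\gamma$ to $\pm f_\gamma$.
\end{lemma}

\begin{proof}
Define $\Omega\subset Y$ by two conditions. First, the vectors at the vertices of each lifted triangle are pairwise independent, so that they define an ideal triangle with horocycles. Second, adjacent ideal triangles lie on opposite sides of their common edge. Up to the action of $\pi$ these are finitely many conditions, so $\Omega$ is open and semialgebraic.

Gluing the triangles assigns to each point of $\Omega$ a decorated hyperbolic structure with $x_\gamma=|f_\gamma|$. Every structure arises in this way, since its holonomy and horocycles lift to a point of $Y$. As $\Omega$ has finitely many connected components, one of them has Zariski dense image in $\R_{>0}^{T\sqcup\bB}$. On this component each $f_\gamma$ has a constant sign. The $x_\gamma$ are Laurent polynomials by Lemma \ref{lem:states}. So a polynomial relation holds among them if and only if it holds on this component, that is, if and only if it holds among the corresponding $\pm f_\gamma$ on $Y$.
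\end{proof}

The next lemma also follows from the skein relations of \cite{DP,GPW}. We need those relations only up to sign.

\begin{lemma}\label{lem:span}
Every product of $\lambda$-lengths lies in the $\ZP$-span of the $x_L$.
\end{lemma}

\begin{proof}
Draw the curves with transverse double points, and cut both strands at one such point. The strands at the four loose ends define a tensor in $(\R^2)^{\otimes4}$. A strand running to a marked point gives a vector. A strand joining two loose ends, with holonomy $h$, gives $e_1\otimes he_2-e_2\otimes he_1$.

The original diagram and its two smoothings correspond to the three pairings of the loose ends. Holonomies preserve $\det$ up to sign. So in each case the product of the functions $f_\gamma$ of the curves involved is, up to sign, the contraction of the tensor with $\det$ along the pairing. The Pl\"ucker relation expresses the first contraction as a signed sum of the other two.

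By induction we reach diagrams without crossings. In these, a contractible closed curve gives the factor $2$, a contractible open curve gives $0$, and a boundary arc gives $\pm x_b$. What remains is a lamination.
\end{proof}

For linear independence we take leading terms with respect to intersection numbers. This idea is familiar for orientable surfaces; see for example \cite{CM}.

\begin{lemma}\label{lem:indep}
The $x_L$ are linearly independent over $\ZP$.
\end{lemma}

\begin{proof}
Let $L$ range over laminations to which any number of boundary arcs have been added. It suffices to show that the functions $f_L=\prod_{\gamma\in L}f_\gamma$ are linearly independent over $\R$.

Cut $\bS$ into a disc along $N$ disjoint properly embedded intervals avoiding $\bM$. The boundary of the disc carries $2N+|\bM|$ \emph{nodes}, namely the two copies of each cut and the marked points. A lift of the disc gives coordinates on $Y$: a matrix $h_j$ of fixed determinant $\pm1$ for each cut, and a vector $u_m$ for each marked point.

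Put $L$ in a position with the fewest crossings with the cuts, say $n(L)$. In the disc it becomes a system of non-crossing chords, each joining two different nodes. The numbers of chords between the nodes determine $L$.

Each crossing contributes a factor $h_j$ or $h_j^{-1}=\pm\adj h_j$ to a holonomy. Thus $f_L$ is given by a polynomial which is homogeneous of degree $n(L)$ in the entries of the $h_j$. Evaluate this polynomial at the rank one matrices
\[
h_j^1=a_j\det(b_j,-),\qquad\text{for which}\quad\adj h_j^1=-b_j\det(a_j,-).
\]
Here $a_j,b_j$ are non-zero vectors, which we place at the two copies of the $j$-th cut. Up to sign, the result is the product $\Pi_L$, over all chords, of the determinant of the vectors at the two ends. The products of determinants given by distinct non-crossing chord systems are linearly independent, by the theorem of Rumer, Teller and Weyl \cite{RTW}.

Suppose that $\sum c_Lf_L=0$ is a non-trivial relation, and let $n$ be the largest $n(L)$ with $c_L\ne0$. Given $a_j$ and $b_j$, choose $h_j^0$ of the required determinant with $h_j^0b_j\in\R a_j$. Then $\det(h_j^0+th_j^1)$ does not depend on $t$, so we may substitute $h_j=h_j^0+th_j^1$. The coefficient of $t^n$ gives $\sum_{n(L)=n}\pm c_L\Pi_L=0$ for all choices of the vectors. This is a contradiction.
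\end{proof}

It remains to show that 2-sided closed curves give elements of $\A$. For orientable surfaces with one marked point this requires a separate argument \cite{CLS}. Here the quasi-arcs give a uniform proof.

\begin{lemma}\label{lem:inA}
We have $x_\gamma\in\A$ for every curve $\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:model} we may regard $\A$ as a ring of rational functions on $Y$. It contains $f_\gamma$ for every simple open curve and every quasi-arc. Choose a base point inside a boundary arc $b$, and let $u_0,u_1$ be the vectors at the ends of a lift of $b$. Their determinant $\pm x_b$ is a unit of $\A$. We use $u_0,u_1$ as a basis. It suffices to show that all the matrices $\rho(h)$, and one vector over each marked point, have entries in $\A$.

Join the base point to a given marked point by a simple path, and let $u$ be the vector at the end of its lift. Sliding the start of the path to either end of $b$ keeps it simple. So $\det(u_0,u)$ and $\det(u_1,u)$ lie in $\A$, and hence so do the coordinates of $u$.

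Next let $h\in\pi$ be represented by a simple 1-sided loop. Separate its two ends along $b$ to get an embedded path. After replacing $h$ by $h^{-1}$ if necessary, the path starts nearer to the end $0$ of $b$ and finishes nearer to the end $1$. Slide its start to the end $s$ and its finish to the end $t$. For $s\le t$ the two ends do not pass each other, so the curve stays simple. Thus $\det(u_s,\rho(h)u_t)\in\A$ for $s\le t$. This gives both off-diagonal entries of $\rho(h)$ and one diagonal entry. The trace of $\rho(h)$ is, up to sign, the variable of a quasi-arc. So all entries of $\rho(h)$ lie in $\A$. The same holds for its inverse, since $\det\rho(h)=-1$.

Finally, such loops generate $\pi$. Present $\bS$ as a disc with twisted and untwisted bands attached side by side, at least one of them twisted, and with the base point on the boundary of the disc. The loops through the bands generate $\pi$. The loop $a$ through a twisted band is simple and 1-sided. If $c$ is the loop through an untwisted band, then $ac$ is also simple and 1-sided, for suitable orientations of $a$ and $c$.
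\end{proof}

\subsection{The main result}
Call a symmetric object \emph{cluster tilting} if it is rigid, its indecomposable summands are pairwise non-isometric, and it is maximal with these two properties. By Theorem \ref{thm:lam}(c), the indecomposable rigid objects are those of the arcs and quasi-arcs, and the cluster tilting objects are those of the quasi-triangulations. So they are the objects which appear in \cite[Theorem 1.2]{BCW} as indecomposable symmetric rigid objects and symmetric cluster tilting objects.

\begin{theorem}\label{thm:main}
Let $\SM$ be an unpunctured non-orientable marked surface with a triangulation $T$.
\begin{enumerate}[(a)]
\item We have $X(M,v)\in\A$ for every symmetric object $(M,v)$.
\item The character $X$ is a bijection from the indecomposable rigid symmetric objects to the quasi-cluster variables. Applied to summands, it gives a bijection from the cluster tilting symmetric objects to the quasi-clusters.
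\item The generic values of $X$ on the strongly reduced decorated components form a $\ZP$-basis of $\A$. This basis is $\{x_L\mid L\text{ a lamination}\}$, so it does not depend on $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:X} and Lemma \ref{lem:inA}. The $x_L$ lie in $\A$ by Lemma \ref{lem:inA}, span it by Lemma \ref{lem:span}, and are independent by Lemma \ref{lem:indep}. With Theorem \ref{thm:lam}(a) and (b), this proves (c). By Theorem \ref{thm:X}, the object of an arc or quasi-arc $\gamma$ has character $x_\gamma$. These elements are pairwise distinct by (c), and (b) follows.
\end{proof}

A \emph{quasi-cluster monomial} is a monomial in the variables of one quasi-cluster. For the M\"obius strip the following is proved in \cite{DP}.

\begin{corollary}\label{cor:monomials}
The quasi-cluster monomials are part of a $\ZP$-basis of $\A$.
\end{corollary}

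\begin{proof}
Suppose that a lamination contains a quasi-arc $\omega$ with multiplicity $\delta\in\{0,1\}$, and the curve $\omega^2$ with multiplicity $m$. Replace these by $2m+\delta$ copies of $\omega$, and do this for every $\omega$. The only simple closed curves in a M\"obius strip are its core and its boundary. So we get a bijection from laminations to finite multisets of arcs and primitive simple closed curves in which distinct curves do not cross.

In $x_L$, this operation replaces the factor $x_\omega^\delta(x_\omega^2+2)^m$ by $x_\omega^{2m+\delta}$. The change is unitriangular with respect to the multiplicities, so it produces another basis. This basis contains all quasi-cluster monomials.
\end{proof}

\end{document}
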